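\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\qed{\ifvmode\mbox{ }\else\unskip\fi\hskip 1em plus 10fill$\Box$}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}

\title{\vspace{-0.7cm}Denser clique-free pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $s \geq 3$ and every sufficiently large $n$, we construct a regular, optimally pseudorandom $K_s$-free graph with $n$ vertices and edge density $\Omega(n^{-1/s})$. This improves the best known exponent for every $s \geq 6$. For $s = 3$, it removes the logarithmic losses from results of Conlon and of Kim and Lee.
\end{abstract}

\section{Introduction}

We call a graph \emph{$(p, \beta)$-jumbled} if every set $X$ of its vertices satisfies
\[\left|e(X) - p \binom{|X|}{2}\right| \leq \beta |X|.\]
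An \emph{$(n, d, \lambda)$-graph} is a $d$-regular graph of order $n$ in which every adjacency eigenvalue other than the largest has absolute value at most $\lambda$. The expander mixing lemma shows that such a graph is $(d/n, \lambda)$-jumbled. When $d \leq n/2$, we must have $\lambda = \Omega(\sqrt{d})$, so the graph is called \emph{optimally pseudorandom} if $\lambda = O(\sqrt{d})$. Background on both notions may be found in~\cite{KS06}.

How dense can an optimally pseudorandom graph be if it contains no $K_s$? For triangles, Alon~\cite{A94} showed that density $\Omega(n^{-1/3})$, which is best possible, is attained for certain powers of two $n$. Conlon~\cite{C17} found a different construction of the same density, whose graphs are irregular and $(p, \beta)$-jumbled with $\beta = O(\sqrt{pn} \log n)$. Kim and Lee~\cite{KL24} later obtained regular examples of every large order with $\lambda = O(\sqrt{d \log n})$ and asked whether the logarithm can be removed.

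For general $s$, the density is $O(n^{-1/(2s-3)})$ and this bound is conjectured to be sharp~\cite{KS06, SSV05}. Han, Ihringer and Van Maldeghem~\cite{HIV26} recently proved the conjecture for $s = 4$ by using the split Cayley hexagon. Much less is known for larger cliques. Alon and Krivelevich~\cite{AK97} gave examples of density $\Theta(n^{-1/(s-2)})$, and the record, due to Bishnoi, Ihringer and Pepe~\cite{BIP20} (see also Mattheus and Pavese~\cite{MP22}), is $\Theta(n^{-1/(s-1)})$. Both of the last two papers single out $n^{-1/s}$ as the next target. In this note, we reach that density.

\begin{theorem} \label{thm:main}
For every integer $s \geq 3$, there is a constant $C$ such that, for every sufficiently large $n$, there is a $K_s$-free $(n, d, \lambda)$-graph with
\[d \geq \tfrac{1}{6}\, n^{1 - 1/s} \qquad \text{and} \qquad \lambda \leq C \sqrt{d}.\]
In particular, this graph is $(p, \beta)$-jumbled with $p = \Omega(n^{-1/s})$ and $\beta = O(\sqrt{pn})$.
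\end{theorem}

The exponent is new for every $s \geq 6$. For $s = 5$, it equals that of the $K_4$-free graphs in~\cite{HIV26}, while for $s = 4$ those graphs are denser than ours. For $s = 3$, the theorem is best possible up to the constants. It strengthens the main result of~\cite{C17} and answers the question of Kim and Lee. We stress that the conjectured density $n^{-1/(2s-3)}$ remains open for all $s \geq 5$.

The constructions in~\cite{AK97, BIP20, MP22} are orthogonality graphs, in which cliques are excluded by restricting the set of vertices. We also start from a graph of Alon and Krivelevich, written in symplectic coordinates, but we delete half of its edges. The point is that cliques of a certain size satisfy an identity with one term for each edge, and a single trace condition on the edges makes this identity impossible. The use of a trace condition in characteristic two to violate a linear relation is reminiscent of~\cite{A94}, and passing to neighbourhoods to reduce the clique size is also a feature of~\cite{BIP20}.

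To describe the construction, let $m \geq 2$, let $q \geq 4$ be a power of $2$ and write $\F = \F_q$ and $\K = \F_{q^m}$. Let $T : \K \to \F$ be the field trace, let $\psi_0(t) = (-1)^{\mathrm{Tr}_{\F/\F_2}(t)}$ and let $\psi = \psi_0 \circ T$. Fix $\theta \in \K$ with
\[\K = \F(\theta) \qquad \text{and} \qquad \psi(\theta) = -1.\]
Such an element exists, because $\psi$ takes the value $-1$ exactly $q^m/2$ times, while fewer than $2q^{m/2} \leq q^m/2$ elements lie in proper subfields of $\K$ containing $\F$. Let
\[S = \{z \in \K : T(z) = 1 \text{ and } \psi(\theta z) = 1\}.\]
For $x = (u, v)$ and $x' = (u', v')$ in $\K^2$, write $[x, x'] = u v' + u' v$. We define $G$ to be the graph on $\K^2 \setminus \{0\}$ in which $x$ and $x'$ are adjacent when $[x, x'] \in S$. The bracket is symmetric and $[x, x] = 0 \notin S$, so this is a simple graph. We also let $G'$ be the subgraph of $G$ induced on the neighbourhood of $(0, 1)$.

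We claim that $G$ is $K_{2m}$-free, from which it follows that $G'$ is $K_{2m-1}$-free. Regard $\K^2$ as a vector space of dimension $2m$ over $\F$, equipped with the alternating bilinear form $\omega(x, y) = T([x, y])$. Suppose that the vertices $x_i = (u_i, v_i)$, $1 \leq i \leq 2m$, form a clique, so that $\omega(x_i, x_j) = 1$ whenever $i \neq j$. Put $x_i^* = \sum_{j \neq i} x_j$. Then $\omega(x_i^*, x_k)$ equals $2m - 1 = 1$ if $k = i$ and $2m - 2 = 0$ otherwise. Hence, $x_1, \dots, x_{2m}$ is a basis, and the coefficient of $x_i$ in any vector $y$ is $\omega(x_i^*, y)$. The $\F$-linear map $\Phi(u, v) = (\theta u, 0)$ has trace $T(\theta)$. Computing this trace in our basis gives
\begin{equation} \label{eqn:identity}
T(\theta) = \sum_{i} \omega(x_i^*, \Phi x_i) = \sum_{i} \sum_{j \neq i} T(\theta u_i v_j) = \sum_{i < j} T(\theta [x_i, x_j]).
\end{equation}
Applying $\psi_0$, we get $-1 = \psi(\theta) = \prod_{i < j} \psi(\theta [x_i, x_j]) = 1$, a contradiction.

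In Section~\ref{sec:spectrum}, we show that $G$ and $G'$ are optimally pseudorandom, which proves Theorem~\ref{thm:main} along an explicit sequence of orders. The remaining orders are dealt with in Section~\ref{sec:orders}.

\section{Proving $G$ and $G'$ are pseudorandom} \label{sec:spectrum}

Write $r = q^{m-1}/2$. Our aim in this section is to show that $G$ is an $(n, d, \lambda)$-graph with
\begin{equation} \label{eqn:even}
n = q^{2m} - 1, \qquad d = \tfrac{1}{2}\, q^{2m-1}, \qquad \lambda = (m+1) r \sqrt{q}
\end{equation}
and that $G'$ is an $(n, d, \lambda)$-graph with
\begin{equation} \label{eqn:odd}
n = \tfrac{1}{2}\, q^{2m-1}, \qquad d = \tfrac{1}{4}\, q^{2m-2}, \qquad \lambda = (m+1) r.
\end{equation}
In both cases, $\lambda \leq (m+1) \sqrt{d}$.

We begin with the set $S$. Since $\psi(tz) = \psi_0(t\, T(z))$ for $t \in \F$, its indicator function is
\begin{equation} \label{eqn:indicator}
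1_S(z) = \frac{1 + \psi(\theta z)}{2} \cdot \frac{1}{q} \sum_{t \in \F} \psi_0\big(t(T(z) + 1)\big) = \frac{1}{2q} \sum_{t \in \F} \psi_0(t) \big(\psi(tz) + \psi((\theta + t) z)\big).
\end{equation}
The sets $\F$ and $\theta + \F$ are disjoint, so orthogonality of characters gives
\begin{equation} \label{eqn:fourier}
\widehat{S}(\xi) := \sum_{z \in S} \psi(\xi z) =
\begin{cases}
r \psi_0(t) & \text{if $\xi = t$ or $\xi = \theta + t$ with $t \in \F$,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
In particular, $|S| = \widehat{S}(0) = r$.

We first treat $G'$, for which the argument is elementary. The neighbours of $(0, 1)$ are the vectors whose first coordinate lies in $S$. Writing each of them as $(u, uw)$, we may identify $V(G')$ with $S \times \K$, where $(u, w)$ and $(u', w')$ are adjacent if and only if
\[u u' (w + w') \in S.\]
Every vertex therefore has exactly $r$ neighbours in each of the $r$ sets $\{u'\} \times \K$. Thus, $G'$ has $r q^m$ vertices and is $r^2$-regular, as stated in \eqref{eqn:odd}.

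Let $A'$ be the adjacency matrix of $G'$. If $\xi \in \K$ and $f(u, w) = g(u) \psi(\xi w)$, then
\[(A' f)(u, w) = \sum_{u' \in S} \sum_{z \in S} g(u')\, \psi\left(\xi w + \frac{\xi z}{u u'}\right) = \psi(\xi w) \sum_{u' \in S} \widehat{S}\left(\frac{\xi}{u u'}\right) g(u').\]
Every function on $S \times \K$ is uniquely a sum of such functions, one for each $\xi$. Hence, the spectrum of $A'$ is the union of the spectra of the real symmetric $r \times r$ matrices $M_\xi$ with entries $M_\xi(u, u') = \widehat{S}(\xi/uu')$. All entries of $M_0$ equal $r$, so it contributes the eigenvalue $r^2$ once and otherwise only zeros.

Suppose now that $\xi \neq 0$, fix a row $u$ and put $c = \xi/u$. By \eqref{eqn:fourier}, a non-zero entry in this row has absolute value $r$ and lies in a column of the form $u' = c/t$ or $u' = c/(\theta + t)$ with $t \in \F$. Since $u' \in S$, we also have $T(u') = 1$. In the first case, this forces $t = T(c)$. In the second, it says that
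\[\sum_{i=0}^{m-1} \frac{c^{q^i}}{\theta^{q^i} + t} = 1,\]
and clearing denominators shows that $t$ is a root of a fixed monic polynomial of degree $m$. Each row of $M_\xi$ therefore has at most $m + 1$ non-zero entries. As the spectral radius is bounded by the largest absolute row sum, every eigenvalue of $M_\xi$ has absolute value at most $(m+1) r$. This proves \eqref{eqn:odd}.

For $G$, we need to know that $S$ is also well distributed with respect to multiplicative characters, which we extend to $\K$ by setting $\chi(0) = 0$. This will follow from a standard consequence of the work of Weil~\cite{W48} (see Perel'muter and Shparlinski~\cite{PS90} or, for more general statements, \cite[Section 4]{FW14}).

\begin{lemma} \label{lem:weil}
Suppose that $\F_{q^m} = \F_q(\theta)$ with $m \geq 2$. If $\chi$ is a multiplicative character of $\F_{q^m}$ and $\psi_0$ is a non-trivial additive character of $\F_q$, then
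\[\left|\sum_{t \in \F_q} \chi(\theta + t) \psi_0(t)\right| \leq m \sqrt{q}.\]
\end{lemma}

Let $\chi$ be a non-trivial multiplicative character of $\K$ and write $\chi(S) = \sum_{z \in S} \chi(z)$. The Gauss sum $\tau = \sum_{z \in \K} \chi(z) \psi(z)$ has absolute value $q^{m/2}$, and $\sum_{z} \chi(z) \psi(az) = \overline{\chi}(a) \tau$ for every $a \in \K$. By \eqref{eqn:indicator},
\[\chi(S) = \frac{\tau}{2q} \left(\sum_{t \in \F} \overline{\chi}(t) \psi_0(t) + \sum_{t \in \F} \overline{\chi}(\theta + t) \psi_0(t)\right).\]
The first sum is a Gauss sum over $\F$, so it has absolute value at most $\sqrt{q}$, while the second is bounded by Lemma~\ref{lem:weil}. Therefore,
\begin{equation} \label{eqn:mult}
|\chi(S)| \leq \frac{m+1}{2}\, q^{(m-1)/2}.
\end{equation}

The vertex set of $G$ is partitioned into $q^m + 1$ \emph{lines} $\K^* y$, each of order $q^m - 1$. Since $[x, ay] = a [x, y]$, a vertex has no neighbours on its own line and exactly $r$ on every other line. Thus, $G$ is regular of degree $r q^m = q^{2m-1}/2$.

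Let $A$ be the adjacency matrix of $G$. The space of complex functions on $V(G)$ is the orthogonal direct sum, over all multiplicative characters $\chi$ of $\K$, of the spaces
\[V_\chi = \{f : f(ax) = \chi(a) f(x) \text{ for all $a \in \K^*$ and $x \in V(G)$}\}.\]
Because $[ax, y] = [x, ay]$, the matrix $A$ maps $V_\chi$ into $V_{\overline{\chi}}$. It will therefore suffice to show that $\|A f\|_2 \leq (m+1) r \sqrt{q}\, \|f\|_2$ whenever $f$ lies in a single $V_\chi$ and is orthogonal to the constants.

Let $R$ be the symmetric matrix with $R(x, y) = 1$ if $[x, y] = 1$ and $R(x, y) = 0$ otherwise. For $f \in V_\chi$,
\[(A f)(x) = \sum_{z \in S}\ \sum_{y : [x, y] = 1} f(zy) = \chi(S)\, (R f)(x).\]
The system $[x, y] = [x', y] = 1$ has $q^m$ solutions $y$ if $x = x'$, no solutions if $x$ and $x'$ are distinct points of one line and exactly one solution otherwise. Hence,
\[R^2 = q^m I + J - B,\]
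where $J$ is the all-ones matrix and $B(x, x')$ is $1$ or $0$ according to whether or not $x$ and $x'$ lie on the same line. If $\chi$ is trivial and $f$ is orthogonal to the constants, then $Jf = 0$ and $Bf = (q^m - 1) f$, so $R^2 f = f$ and $\|A f\|_2 = r \|f\|_2$. If $\chi$ is non-trivial, then $Jf = Bf = 0$, so $R^2 f = q^m f$ and, by \eqref{eqn:mult},
\[\|A f\|_2 = q^{m/2} |\chi(S)| \, \|f\|_2 \leq \frac{m+1}{2}\, q^{m - 1/2} \|f\|_2 = (m+1) r \sqrt{q}\, \|f\|_2.\]
This proves \eqref{eqn:even}.

\section{Graphs of every order} \label{sec:orders}

Like Kim and Lee~\cite{KL24}, we obtain the remaining orders by taking an induced subgraph and then deleting edges to make it regular. Their logarithm comes from choosing the induced subgraph at random. We can avoid this because $G$ and $G'$ come with partitions into classes between which the edges are distributed exactly evenly.

\begin{lemma} \label{lem:regular}
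Let $\Gamma$ be an $(n_0, d_0, \lambda_0)$-graph whose vertices are partitioned into classes of order $k$, so that every vertex has at most $r$ neighbours in its own class and exactly $r$ in every other class, where $1 \leq r \leq \lambda_0$. Let $n \leq n_0$ and $t = \lfloor n/2k \rfloor$ and suppose that $tr \geq 20 \lambda_0$. Then $\Gamma$ has a subgraph which is an $(n, 2(t-1)r, \lambda_0 + 4r)$-graph.
\end{lemma}

\noindent{\bf Proof.}
Choose $2t$ classes $X_1, \dots, X_t, Y_1, \dots, Y_t$ and a set $W$ of $n - 2tk < 2k$ vertices taken from at most two further classes. Let $X = \bigcup_i X_i$, $Y = \bigcup_i Y_i$ and $d = 2(t-1)r$. From the subgraph induced on $X \cup Y \cup W$, delete all edges inside a class, all edges inside $W$ and all edges between $W$ and $X_t \cup Y_t$. Every vertex of $W$ now has degree $d$. A vertex $v \in X \cup Y$ has degree $d + f(v)$, where $f(v) - r$ is the number of its remaining neighbours in $W$. Thus, $r \leq f(v) \leq 3r$ and, writing $f(U) = \sum_{v \in U} f(v)$,
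\[f(X) = f(Y) = tkr + (t-1) r |W|.\]

We claim that the $tr$-regular bipartite graph $\Gamma[X, Y]$ has a subgraph in which each vertex $v$ has degree $f(v)$. Consider the network in which each edge is directed from $X$ to $Y$ with capacity $1$, and each vertex $v$ is joined to the source (if $v \in X$) or the sink (if $v \in Y$) with capacity $f(v)$. The subgraphs we want correspond to integral flows of value $f(X)$. By the max-flow min-cut theorem, such a flow exists provided that
\begin{equation} \label{eqn:cut}
e(P, Q) \geq f(P) + f(Q) - f(X)
\end{equation}
for all $P \subseteq X$ and $Q \subseteq Y$.

By symmetry, we may assume that $f(P) \leq f(Q)$. Put $Z = Y \setminus Q$, so that the right-hand side of \eqref{eqn:cut} is $f(P) - f(Z)$. We may also assume that this is positive. Then $f(Z) < f(P) \leq f(Q)$, which gives $|Z| \leq 3|P|$ and $|Z| \leq 3|Q|$, the latter implying that $|Z| \leq 3tk/4$. Since $d_0/n_0 \leq r/k$, the expander mixing lemma yields
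\[e(P, Z) \leq \frac{r}{k} |P||Z| + \lambda_0 \sqrt{|P||Z|} \leq \left(\frac{3tr}{4} + 2 \lambda_0\right) |P|.\]
Therefore,
\[e(P, Q) = tr|P| - e(P, Z) \geq \left(\frac{tr}{4} - 2\lambda_0\right) |P| \geq 3r|P| \geq f(P),\]
which proves \eqref{eqn:cut} and the claim.

Deleting the subgraph given by the claim leaves a $d$-regular graph $H$ on $n$ vertices. Altogether, each vertex has lost at most $4r$ of its edges in $\Gamma[X \cup Y \cup W]$, so the adjacency matrix of the deleted edges has norm at most $4r$. If $g$ is a real unit vector on $V(H)$ whose entries sum to zero, then its extension by zeros to $V(\Gamma)$ is still orthogonal to the constants. Hence, writing $A_H$ and $A_\Gamma$ for the adjacency matrices,
\[|g^T A_H g| \leq |g^T A_\Gamma g| + 4r \leq \lambda_0 + 4r,\]
as required.
\qed

\vspace{3mm}
We can now complete the proof of Theorem~\ref{thm:main}. Given $s \geq 3$ and a large $n$, let $m = \lceil s/2 \rceil$, so that $2 \leq m < s$, and let $q$ be the least power of $2$ with $q^s \geq 2n$. Then $q < 2(2n)^{1/s}$. If $s$ is even, let $\Gamma = G$, with the lines as classes. If $s$ is odd, let $\Gamma = G'$, with the sets $\{u\} \times \K$ as classes. In either case, $\Gamma$ is $K_s$-free and has at least $q^s/2 \geq n$ vertices, the classes have order $k \in \{q^m - 1, q^m\}$ and $r = q^{m-1}/2$. By \eqref{eqn:even} and \eqref{eqn:odd}, we may take
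\[\lambda_0 = \frac{m+1}{2}\, q^{(s-1)/2} \geq r.\]
With implied constants depending only on $s$, we have $n = \Theta(q^s)$ and so $tr = \Theta(q^{s-1})$, which exceeds $20 \lambda_0$ when $n$ is large. Lemma~\ref{lem:regular} therefore gives a $K_s$-free $(n, d, \lambda)$-graph with
\[d = 2(t-1) r \geq \frac{nr}{k} - 4r \geq \frac{n}{2q} - 4r \geq \frac{1 - o(1)}{4 \cdot 2^{1/s}}\, n^{1 - 1/s} \geq \frac{1}{6}\, n^{1 - 1/s}\]
and $\lambda \leq 5 \lambda_0 = O(q^{(s-1)/2}) = O(\sqrt{d})$.

\section{Concluding remarks}

The main open problem is still to decide whether optimally pseudorandom $K_s$-free graphs of density $\Omega(n^{-1/(2s-3)})$ exist for $s \geq 5$. Our argument relies on a clique being a basis of the underlying space, and we have found no substitute for \eqref{eqn:identity} for smaller cliques. We do not even know how to attain density $n^{-1/(s+1)}$, although this is achieved for $s = 4$ in~\cite{HIV26}.

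Much of the interest in this problem came from a theorem of Mubayi and Verstra\"ete~\cite{MV24}, by which graphs of the conjectured density would give the Ramsey bound $r(s, t) = t^{s - 1 + o(1)}$. Brada\v{c}~\cite{B26} has since proved this bound using graphs that are not spectrally pseudorandom, so Theorem~\ref{thm:main} says nothing new about these Ramsey numbers. It does apply to the problem of finding large cuts in $K_s$-free graphs~\cite{AKS05}. Every cut in an $(n, d, \lambda)$-graph with $e$ edges has at most $e/2 + \lambda n/4$ edges, so we obtain $K_s$-free graphs with $e$ edges whose largest cut has size
\[\frac{e}{2} + O\left(e^{\frac{3}{4} + \frac{1}{8s - 4}}\right).\]
The graphs in~\cite{BIP20} give the same estimate with $8s - 12$ in place of $8s - 4$.

Finally, we note that no step of the construction is random. The graphs $G$ and $G'$ are given by formulas, and Lemma~\ref{lem:regular} needs only one maximum flow computation. For fixed $s$, the graphs in Theorem~\ref{thm:main} can therefore be produced deterministically in time polynomial in $n$.

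\end{document}
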